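\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{corm}[main]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\KSp}{\widetilde{KSp}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{On the bases of smooth fibrations of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Hopf fibrations present spheres as fiber bundles over $\CP^n$, $\HP^n$ and $\sph^8$, and it is an old problem to find out what other fibrations a sphere can have. In 1962 Browder, building on work of Borel and of Spanier and Whitehead, proved that a connected fiber must have the homotopy type of $\sph^1$, $\sph^3$ or $\sph^7$ (cf.\ \cite{br1}, \cite{br2}). In the first and last cases this determines the homotopy type of the base. In the remaining case the Gysin sequence shows only that the base has the cohomology ring of $\HP^n$. This does not fix a homotopy type, even among closed smooth manifolds, as Eells and Kuiper found for $n=2$ in \cite{ek}. Hsiang \cite{hsiang} constructed infinitely many distinct free $\sph^3$-actions on homotopy spheres, but the orbit space of such an action is always homotopy equivalent to $\HP^n$. Complexes which resemble $\HP^n$ were studied by Rector \cite{rector} and McGibbon \cite{mcg1}, \cite{mcg2}. As far as we know, the following has remained open.

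\begin{question}
Which homotopy types occur as the base of a smooth fiber bundle $\sph^3\to\sph^{4n+3}\to U$?
\end{question}

In this paper we answer the question for every $n$. For $n=1$ the base is a homotopy $4$-sphere, so we assume $n\ge2$.
\medskip

By a \emph{cohomology $\HP^n$} we mean a simply connected finite CW complex $X$ with
\begin{equation}\label{coh}
H^*(X;\Z)=\Z[x]/(x^{n+1}),\qquad |x|=4 .
\end{equation}
We may assume that $X$ has just one cell in each of the dimensions $0,4,\dots,4n$. Let $y\in H^4(\HP^\infty)$ be the generator which pulls back to the square of a generator of $H^2(\CP^\infty)$. A map $f:X\to\HP^\infty$ has \emph{degree} $d$ if $f^*y=dx$. Our main result is:

\begin{main}\label{A}
Let $X$ be a cohomology $\HP^n$ with $n\ge2$. There is a smooth $\sph^3$-bundle with total space diffeomorphic to $\sph^{4n+3}$ and base homotopy equivalent to $X$ if and only if:
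\begin{itemize}
\item[(I)] $X$ lies in the Mislin genus of $\HP^n$, that is, $X_{(p)}\simeq\HP^n_{(p)}$ for every prime $p$; and
\item[(II)] some map $X\to\HP^\infty$ has degree $\equiv\pm1\pmod 8$.
\end{itemize}
\end{main}

These complexes can be listed. If (II) holds, exactly one of the two generators $x$ admits a map of degree $\equiv1\pmod8$. If (I) holds as well, then for this generator and each odd prime $p\le 2n-1$ the first Steenrod power has the form
\begin{equation}\label{signs}
\mathcal P^1x=2\varepsilon_p\,x^{(p+1)/2}\in H^*(X;\F_p),\qquad \varepsilon_p=\pm1 .
\end{equation}
The signs $\varepsilon_p$ are Rector's invariants. Let $\rho(n)$ be the number of odd primes $p\le 2n-1$.

\begin{corm}\label{B}
For $n\ge2$ the bases of smooth $\sph^3$-fibrations of $\sph^{4n+3}$ fall into exactly $2^{\rho(n)}$ homotopy types, one for each choice of the signs $\varepsilon_p$. Each type contains infinitely many pairwise non-homeomorphic bases.
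\end{corm}

Thus $\sph^{11}$, $\sph^{15}$ and $\sph^{19}$ have $\sph^3$-fibrations over two, four and eight homotopy types respectively. The genus of $\HP^n$ has $2^{\rho(n)+1}$ elements (cf.\ \cite{mcg1}), so precisely half of it occurs. Together with Browder's theorem this gives the complete list of bases.

\begin{corm}\label{C}
Let $F\to\sph^N\to U$ be a smooth fiber bundle with $F$ connected and $0<\dim F<N$. Then $U$ is homotopy equivalent to some $\CP^n$, to $\sph^4$, to $\sph^8$, or to one of the spaces of Corollary \ref{B}. All of these occur.
\end{corm}

The construction also has a Riemannian consequence. A closed Riemannian manifold is \emph{Blaschke at a point} if the cut locus of that point lies at constant distance from it. Sato \cite{sato} showed that a manifold with the cohomology ring of $\HP^m$ which is Blaschke at every point is homotopy equivalent to $\HP^m$. For $m=2$ the Eells--Kuiper manifolds show that one point is not enough. The same is true in all higher dimensions.

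\begin{main}\label{D}
For $m\ge3$, every cohomology $\HP^m$ satisfying \textup{(I)} and \textup{(II)} is homotopy equivalent to a closed Riemannian manifold which is Blaschke at a point.
\end{main}

Section 1 derives (I) and (II) from the linearity of smooth $\sph^3$-bundles. In Section 2 we list the complexes satisfying the two conditions and show that each is a skeleton of a larger one. In Section 3 surgery reduces the existence of the fibration to two signature equations, and we show that it is enough to solve these at each prime separately. The local solutions are found in Section 4, with the help of a computation of $L$-classes given in the Appendix. The proofs of the results above are assembled in Section 5.

\section{Necessity of the two conditions}

A pair of maps $Y\to\HP^\infty$, pulling $y$ back to classes $a$ and $b$, is a map to $B\mathrm{Spin}(4)=\HP^\infty\times\HP^\infty$. It defines an oriented $4$-plane bundle $\xi$ over $Y$. The vector representation of $\mathrm{Spin}(4)=\sph^3\times\sph^3$ has weights $\pm(z_1+z_2)$ and $\pm(z_1-z_2)$, so
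\begin{equation}\label{spin}
e(\xi)=a-b,\qquad p_1(\xi)=2(a+b),\qquad p_2(\xi)=(a-b)^2 .
\end{equation}

We need the following version of a familiar congruence for self maps of $\HP^2$ (cf.\ \cite{ac}, \cite{fg}).

\begin{lem}\label{24}
Let $X$ be a cohomology $\HP^n$ with $n\ge2$. If $d$ and $d'$ are degrees of maps $X\to\HP^\infty$, then $dd'(d-d')\equiv0\pmod{24}$. In particular all odd degrees are congruent modulo $8$.
\end{lem}

\begin{proof}
Restrict to the skeleton $X^{(8)}=\sph^4\cup e^8$. Let $\gamma,\gamma'\in\KSp(X^{(8)})$ be the reduced classes of the two quaternionic line bundles. The underlying complex class of $\gamma$ has Chern character $dx+d^2x^2/12$, and similarly for $\gamma'$. Hence $d'\gamma-d\gamma'$ has Chern character $dd'(d-d')x^2/12$. The Chern character is injective on $\KSp(\sph^4)=\Z$, so this class vanishes on $\sph^4$ and comes from $\KSp(\sph^8)$. On that group the Chern character takes even values.
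\end{proof}

Suppose now that $X$ is homotopy equivalent to the base of a smooth $\sph^3$-bundle with total space $\sph^{4n+3}$. By the Gysin sequence the Euler class generates $H^4(X)$, and we take it to be $x$. By Hatcher's theorem $\mathrm{Diff}(\sph^3)\simeq \mathrm O(4)$ \cite{hatcher}, the bundle is linear. Since $X$ is $3$-connected, the structure group lifts to $\mathrm{Spin}(4)$. By \eqref{spin} there are maps $X\to\HP^\infty$ of degrees $k+1$ and $k$, for some integer $k$.

Given a prime $p$, one of these two degrees is prime to $p$. The corresponding map compresses into $\HP^n$, where it induces an isomorphism on cohomology with coefficients in $\Zp$. This proves (I). By Lemma \ref{24}, $k(k+1)$ is divisible by $8$. So the even one of $k$, $k+1$ is divisible by $8$ and the odd one is $\equiv\pm1\pmod 8$. This proves (II).

\section{Construction of the complexes}

The methods of this section go back to Sullivan, Rector, Zabrodsky and McGibbon (cf.\ \cite{sullivan}, \cite{rector}, \cite{zab}, \cite{mcg1}). We include proofs of the statements in the form we need.

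For a cohomology $\HP^n$, say $X$, and a prime $p$, let $D_p=D_p(X)$ be the set of $d\in\Zp$ such that some map $X\to\HP^\infty_{(p)}$ pulls $y$ back to $dx$. Note that $0\in D_p$.

\begin{lem}\label{deg}
The sets $D_p$ have the following properties.
\begin{itemize}
\item[(a)] $D_p=\Zp$ for $p>2n-1$. An integer is the degree of a map $X\to\HP^\infty$ if and only if it lies in every $D_p$.
\item[(b)] For each $p$ there is an $r$ with $D_p+p^r\Zp=D_p$.
\item[(c)] Let $u\in\Zp$ be the square of a $p$-adic integer, with $u$ a unit if $p=2$. Then $uD_p\subset D_p$.
\item[(d)] $X_{(p)}\simeq\HP^n_{(p)}$ if and only if $D_p$ contains a unit. For each unit $d\in D_p$ there is such an equivalence under which $y=dx$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The fiber $F$ of $y:\HP^\infty\to K(\Z,4)$ is $4$-connected, with finite homotopy groups $\pi_i(F)=\pi_{i-1}(\sph^3)$ for $i\ge5$. So $F$ is the product of its localizations. The first $p$-torsion in the homotopy of $\sph^3$ is in degree $2p$, so $F_{(p)}$ is $2p$-connected. If $p\ge2n$, there is therefore no obstruction to lifting a map $X\to K(\Zp,4)$ to $\HP^\infty_{(p)}$.

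Let $E^p\to K(\Z,4)$ be the pullback of $\HP^\infty_{(p)}\to K(\Zp,4)$. An integer $d$ lies in $D_p$ exactly when $dx$ lifts to $E^p$. The map from $\HP^\infty$ to the fiber product over $K(\Z,4)$ of the $E^p$ with $p\le 2n-1$ has a $4n$-connected fiber. The second assertion follows.

(b) Let $\cdots\to E_5\to E_4=A=K(\Zp,4)$ be the Postnikov tower of $\HP^\infty_{(p)}$, and let $\iota$ be the fundamental class of $A$. We claim that for each $j$ there are an $r$ and a map $\mu:E_j\times A\to E_j$ which is the identity on $E_j\times *$ and satisfies $\mu^*y=y\times1+p^r(1\times\iota)$. For $j=4$ use the addition of $A$.

Suppose $\mu$ is given on $E_{j-1}\times A$. The next $k$-invariant is a class $\kappa\in H^{j+1}(E_{j-1};\pi)$, where $\pi$ has some finite order $p^s$. The difference $\mu^*\kappa-\kappa\times1$ lies in the direct summand $H^{j+1}(E_{j-1}\times(A,*);\pi)$. Multiplication by $p$ on $A$ induces zero on $\widetilde H^*(A;\F_p)$, because this algebra is generated by Steenrod operations on $\iota$. By the K\"unneth theorem and induction along a composition series of $\pi$, the map $1\times p^s$ kills the summand. Replacing $\mu$ by $\mu\circ(1\times p^s)$, we get $\mu^*\kappa=\kappa\times1$.

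We now lift $E_j\times A\to E_{j-1}\times A\to E_{j-1}$ to $E_j$, extending the identity. The obstruction lies in $H^{j+1}(E_j\times(A,*);\pi)$. This group injects into the absolute group, where the obstruction is the pullback of $\kappa\times 1$, which is zero. This proves the claim. Since $[X,\HP^\infty_{(p)}]=[X,E_{4n}]$, the case $j=4n$ gives (b).

(c) For each odd integer $\ell$, the space $\HP^\infty$ has a self map of degree $\ell^2$ \cite{sullivan}. Choose an odd $\ell$ with $\ell^2\equiv u\pmod{p^r}$ and apply (b).

(d) A map $X\to\HP^\infty_{(p)}$ compresses into $\HP^n_{(p)}$. By \eqref{coh} it is then a $p$-local equivalence exactly when it is an isomorphism on $H^4(\,\cdot\,;\Zp)$.
\end{proof}

Fix $n\ge2$. Call an integer $d$ \emph{admissible} if it is divisible by no prime $p\le2n+2$. For such $d$, let $Y_d$ be the homotopy pullback of
$$
\HP^\infty\xrightarrow{\ y\ }K(\Z,4)\xleftarrow{\ d\ }K(\Z,4),
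$$
and let $x\in H^4(Y_d)$ be given by the projection to the right hand space. Then $Y_d$ is simply connected of finite type, and $y=dx$ in $H^4(Y_d)$.

If $p\nmid d$, the map $Y_d\to\HP^\infty$ is a $p$-local equivalence. If $p\mid d$, then $2p\ge 4n+6$. The maps $x:Y_d\to K(\Z,4)$ and $y:\HP^\infty\to K(\Z,4)$ both have fiber $F$, so they are isomorphisms on $p$-local homology and cohomology through degree $2p$. Thus, through degree $4n+6$, the space $Y_d$ has the homology of $\HP^\infty$ and the cohomology ring $\Z[x]$. Give it a minimal cell structure, and let $X_d\subset M_d$ be its skeleta of dimensions $4n$ and $4n+4$.

These are a cohomology $\HP^n$ and a cohomology $\HP^{n+1}$, and each has a map of degree $d$. Both satisfy (I) by Lemma \ref{deg}(d): if $p\nmid d$ then $d$ is a unit in $D_p$, and if $p\mid d$ then $D_p=\Zp$ by Lemma \ref{deg}(a). If $d\equiv1\pmod8$, both satisfy (II).

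\begin{prop}\label{list}
Every cohomology $\HP^n$ satisfying \textup{(I)} and \textup{(II)} is homotopy equivalent to $X_d$ for an admissible $d\equiv1\pmod 8$. Such complexes are classified up to homotopy equivalence by the signs $\varepsilon_p$ of \eqref{signs}, and every choice of signs occurs.
\end{prop}

\begin{proof}
Suppose first that a cohomology $\HP^n$, say $X$, has a map of admissible degree $d$. This map and the class $x$ define a map $X\to Y_d$ preserving $x$. It compresses into $X_d$, and by \eqref{coh} the result is a homotopy equivalence.

Now let $X$ satisfy (I) and (II). Choose the sign of $x$ so that there is a map of degree $d_2\equiv1\pmod 8$. For each odd $p\le2n+2$ choose a unit $d_p\in D_p$. Choose an integer $d$ congruent to $d_p$ modulo a high power of $p$ for all $p\le 2n+2$. It is admissible and $\equiv1\pmod8$. By Lemma \ref{deg}(a),(b) it is the degree of a map, so $X\simeq X_d$.

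By Lemma \ref{24} our choice of $x$ is unique, and hence preserved by homotopy equivalences. Let $p\le 2n-1$ be odd, so that $x^{(p+1)/2}\ne0$ modulo $p$. From $\mathcal P^1y=2y^{(p+1)/2}$ and $y=dx$ we obtain \eqref{signs}, with $\varepsilon_p$ equal to the Legendre symbol $(\frac dp)$. The signs are therefore homotopy invariants, and all choices occur by the Chinese remainder theorem.

Finally let $d\equiv d'\equiv1\pmod 8$ be admissible with the same signs. Then $d'/d$ is the square of a $p$-adic unit for every $p\le2n-1$. By Lemma \ref{deg}(a),(c) the complex $X_d$ has a map of degree $d'$. Hence $X_d\simeq X_{d'}$.
\end{proof}

\section{From complexes to manifolds}

Throughout this section and the next, $m=n+1\ge3$, $M$ is a cohomology $\HP^m$ satisfying (I) and (II), and $X$ is its $4n$-skeleton. The extra cell of $M$ will control the smooth structure on the total space. Both $M$ and $X$ are Poincar\'e complexes. We orient them by $\langle x^m,[M]\rangle=\langle x^n,[X]\rangle=1$. Their signatures are then $\sigma_m$ and $\sigma_n$, where $\sigma_j=1$ for even $j$ and $\sigma_j=0$ for odd $j$.

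Let $L$ denote Hirzebruch's total $L$-class. Since $\log L$ is additive, $L(T)$ is defined for all $T\in\KO(M)\otimes\Q$. For $k\in\Q$ let $L_k\in H^*(M;\Q)$ be the $L$-class belonging to the total Pontryagin class $1+2(2k+1)x+x^2$. We shall study the equations
\begin{equation}\label{sig}
\langle L(T),[M]\rangle=\sigma_m,\qquad
\langle x\,L_k^{-1}L(T),[M]\rangle=\sigma_n .
\end{equation}

Call $T\in\KO(M)$ \emph{reducible} if the Hurewicz map of the Thom spectrum $M^{-T}$ is onto $H_{4m}(M^{-T})=\Z$. An \emph{integral solution} is a pair $(k,T)\in\Z\times\KO(M)$ satisfying \eqref{sig}, such that $T$ is reducible and both $k$ and $k+1$ are degrees of maps $M\to\HP^\infty$.

\begin{prop}\label{surg}
Let $(k,T)$ be an integral solution. Then there are a closed smooth manifold $U\simeq X$ and a $4$-plane bundle over $U$ whose sphere bundle has total space diffeomorphic to $\sph^{4n+3}$, and whose Thom space is homotopy equivalent to $M$. Moreover $p_1(U)=p_1(T)-2(2k+1)x$.
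\end{prop}

\begin{proof}
By \eqref{spin} the maps of degrees $k+1$ and $k$ give a bundle $\xi$ over $M$ with $e(\xi)=x$ and $L(\xi)=L_k$. The sphere bundles $S(\xi)$ and $S(\xi|_X)$ are simply connected. By the Gysin sequence they are homotopy equivalent to $\sph^{4m+3}$ and $\sph^{4n+3}$. The projection $S(\xi|_X)\to M$ factors through $S(\xi)$, so it is null homotopic. Hence the inclusion of $X$ extends to a map from the Thom space,
$$
D(\xi|_X)\cup \operatorname{Cone}\bigl(S(\xi|_X)\bigr)\longrightarrow M .
$$
It pulls $x$ back to the Thom class, whose powers generate the cohomology of the Thom space. So it is a homotopy equivalence, and we use it to identify the two spaces.

Since $T$ is reducible, there is a degree one normal map $f:V\to M$, where $V$ is a closed smooth $4m$-manifold with stable tangent bundle $f^*T$. Make $f$ transverse to the zero section $X$ and put $U=f^{-1}(X)$. Then $U$ is Poincar\'e dual to $f^*x$ and has normal bundle $f^*\xi$. The restriction $f_U:U\to X$ is a degree one normal map, and the stable tangent bundle of $U$ is $f_U^*(T-\xi)$. By the signature theorem and \eqref{sig},
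$$
\sign V=\sigma_m,\qquad \sign U=\sigma_n=\sign X .
$$

A degree one normal map to a simply connected Poincar\'e complex of dimension $4n\ge8$ is normally cobordant to a homotopy equivalence if the two signatures agree \cite{br3}. Choose such a cobordism for $f_U$. Attach the disk bundle of $\xi$ over this cobordism to $V\times[0,1]$, along a tubular neighborhood of $U$ in $V\times\{1\}$. This is a normal cobordism of $f$. We may therefore assume that $f_U$ is a homotopy equivalence and that
$$
V=D(f_U^*\xi)\cup W,
$$
where $f$ maps $W$ into the cone.

It follows that $\Sigma=S(f_U^*\xi)=\partial W$ is a homotopy sphere and that $W$ is stably parallelizable. The Thom space of $f_U^*\xi$ is homotopy equivalent to $M$, so $D(f_U^*\xi)$ has signature $\sigma_m$. By additivity $\sign W=0$. A homotopy sphere of dimension $4m-1\ge7$ which bounds a stably parallelizable manifold of signature zero is $h$-cobordant, hence diffeomorphic, to the standard sphere \cite[\S7]{km}. Thus $\Sigma\cong\sph^{4n+3}$. The formula for $p_1(U)$ follows from \eqref{spin}.
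\end{proof}

We next localize the problem. A class $T\in\KO(M)_{(p)}$ determines a $p$-local stable spherical fibration, through the homomorphism
$$
J_p:\KO(M)_{(p)}\to[M,BG]_{(p)} ,
$$
and hence a $p$-local Thom spectrum $M^{-T}$. Call $T$ \emph{$p$-reducible} if the Hurewicz map is onto $H_{4m}(M^{-T})=\Zp$. We note three facts.
\begin{itemize}
\item An integral class is reducible if and only if it is $p$-reducible for all $p$.
\item Whether $T$ is $p$-reducible depends only on $J_p(T)$, which lies in a finite $p$-group.
\item If $p>2m+1$, every $T$ is $p$-reducible. Indeed the top cell of $M^{-T}$ is attached trivially, since the stable stems in degrees $1,\dots,4m-1$ have no $p$-torsion.
\end{itemize}

A \emph{$p$-local solution} is a pair $(k,T)\in\Zp\times\KO(M)_{(p)}$ satisfying \eqref{sig}, such that $T$ is $p$-reducible and $k,k+1\in D_p(M)$.

\begin{prop}\label{hasse}
If there is a $p$-local solution for every prime $p$, then there are integral solutions, and $p_1(T)-2(2k+1)x$ takes infinitely many values on them.
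\end{prop}

\begin{proof}
The cells of $M$ have dimensions divisible by $4$. So $\KO(M)$ is free abelian on classes $\beta_1,\dots,\beta_m$, where $\beta_j$ is trivial on the $(4j-4)$-skeleton and $p_j(\beta_j)\neq0$. The coefficient of $p_j$ in the $j$-th $L$-polynomial is nonzero. Hence $\log L(\beta_j)$ is a nonzero multiple of $x^j$ plus higher terms.

Write $T=\sum t_j\beta_j$. The left side of the second equation in \eqref{sig} is a nonzero multiple of $t_n$ plus a polynomial in $k,t_1,\dots,t_{n-1}$. The left side of the first is a nonzero multiple of $t_m$ plus a polynomial in $t_1,\dots,t_n$. Thus \eqref{sig} is equivalent to
\begin{equation}\label{graph}
(t_n,t_m)=P(k,t_1,\dots,t_{n-1})
\end{equation}
for a polynomial map $P$ with rational coefficients.

Let $S$ be a finite set of primes containing all $p\le2m+1$ and all primes dividing a denominator of $P$. For each $p\in S$ fix a $p$-local solution. By the Chinese remainder theorem, choose integers $k,t_1,\dots,t_{n-1}$ which are $p$-adically close to the corresponding coordinates of that solution, for all $p\in S$ at once. Define $t_n$ and $t_m$ by \eqref{graph}.

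Let $p\in S$. By continuity of $P$, the whole pair $(k,T)$ is congruent to the chosen solution modulo as high a power of $p$ as we wish. So $t_n,t_m\in\Zp$, the class $T$ is $p$-reducible, and $k,k+1\in D_p(M)$ by Lemma \ref{deg}(b). For $p\notin S$ these three statements hold automatically. Therefore $t_n$ and $t_m$ are integers, and by Lemma \ref{deg}(a) the pair $(k,T)$ is an integral solution.

Since $n\ge2$, the coordinate $t_1$ is among those we chose. It may be varied in an arithmetic progression with $k$ fixed. As $p_1(T)=t_1p_1(\beta_1)$, this gives the last assertion.
\end{proof}

\section{The signature equations at a prime}

In this section we prove:

\begin{prop}\label{local}
There is a $p$-local solution for every prime $p$.
\end{prop}

Fix $p$. By (I) there is a unit $d\in D_p(M)$. We take $d=\pm1$ if this is possible. By Lemma \ref{deg}(d) we may identify $M_{(p)}$ with $\HP^m_{(p)}$ so that $y=dx$. This identifies their groups $\KO(\,\cdot\,)_{(p)}$, compatibly with $J_p$ and with rational characteristic classes. Note that $\langle y^m,[M]\rangle=d^m$.

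Let $\tau$ be the stable tangent bundle of $\HP^m$. By the Pontryagin--Thom construction it is $p$-reducible, and hence so is $\tau+\eta$ for every $\eta\in\ker J_p$. Write $y=z^2$ formally, and put
$$
w=\tanh z,\qquad \omega=w^2,\qquad\text{so that}\quad H^*(M;\Q)=\Q[\omega]/(\omega^{m+1}).
$$
The total Pontryagin class of $\tau$ is $(1+y)^{2m+2}(1+4y)^{-1}$ (cf.\ \cite{ms}), so
$$
L(\tau)=\Bigl(\frac{z}{\tanh z}\Bigr)^{2m+2}\,\frac{\tanh 2z}{2z}.
$$
For $h\in H^*(M;\Q)$ let $\varphi(h)$ be the coefficient of $y^m$ in $hL(\tau)$. Using $\tanh 2z=2w/(1+w^2)$ and $dz=dw/(1-w^2)$, we find
$$
\varphi(h)=\operatorname*{Res}_{z=0}\frac{h\,\tanh 2z}{2\tanh^{2m+2}z}\,dz
=\operatorname*{Res}_{w=0}\frac{h\,dw}{w^{2m+1}(1-w^4)} .
$$
In other words,
\begin{equation}\label{phi}
\varphi(\omega^j)=\sigma_{m-j}\qquad(0\le j\le m).
\end{equation}

Now set
$$
k=\frac{(d-1)^2}{4d}=\Bigl(\frac{d-1}{2d}\Bigr)^2d,\qquad\text{so that}\qquad k+1=\Bigl(\frac{d+1}{2d}\Bigr)^2d .
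$$
Then $1+2(2k+1)x+x^2=(1+z^2)(1+z^2/d^2)$ and $x=z\cdot(z/d)$. Hence $xL_k^{-1}$ is the class
$$
\chi=\tanh z\cdot\tanh(z/d).
$$
For $T=\tau+\eta$ the equations \eqref{sig} become
\begin{equation}\label{sigp}
\varphi(L(\eta))=d^{-m}\sigma_m,\qquad \varphi(\chi L(\eta))=d^{-m}\sigma_n .
\end{equation}

Suppose first that $d=\pm1$. Then $\{k,k+1\}=\{0,d\}\subset D_p(M)$ and $\chi=d\omega$. Since $d^j\sigma_j=\sigma_j$ for all $j$, formula \eqref{phi} shows that $\eta=0$ solves \eqref{sigp}. By Lemma \ref{deg}(a),(c) this case covers all $p>2m-1$. It covers all $p\equiv3\pmod4$, since $-1$ is then not a square modulo $p$. It also covers $p=2$, by condition (II), since an integer $\equiv1\pmod 8$ is a $2$-adic square.
\medskip

It remains to treat the primes $p\equiv1\pmod4$ with $p\le2m-1$. For these, $k,k+1\in D_p(M)$ by Lemma \ref{deg}(c). So we only need to solve \eqref{sigp} with $\eta\in\ker J_p$. Changing $T$ on the top two cells alone does not always suffice, because $p$ may divide the numerators of the relevant Bernoulli numbers. We therefore vary $T$ in lower degrees.

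Put
$$
q=\frac{p-1}2,\qquad R=\Zp[\omega]/(\omega^{m+1})\subset H^*(M;\Q).
$$
Then $2\le q<m$. By \eqref{phi} we have $\varphi(R)\subset\Zp$ and $\varphi(\omega^m)=1$. For $u\in\Zp$ the binomial series $(1\pm w)^u$ has coefficients in $\Zp$. As $p$ is odd,
\begin{equation}\label{tanh}
\tanh uz=\frac{(1+w)^u-(1-w)^u}{(1+w)^u+(1-w)^u}\in uw+w^3\,\Zp[[w^2]] .
\end{equation}
In particular $\chi\in d^{-1}\omega+\omega^2R$.

Call $j\in\{1,\dots,m\}$ \emph{good} if $j\equiv0$ or $1\pmod q$. In Lemma \ref{eta} of the Appendix we construct, for each good $j$, a class $\eta_j\in\ker J_p$ with
$$
L(\eta_j)=1+e_j,\qquad e_j\in C_j\omega^j+\omega^{j+1}R,\qquad C_j\in\Zp^\times .
$$
For $c\in\Zp$ we then have $L(c\eta_j)=(1+e_j)^c\in R$. The right sides of \eqref{sigp} lie in $\Zp$, so the next lemma completes the proof of Proposition \ref{local}.

\begin{lem}
Every element of $\Zp^2$ has the form $\bigl(\varphi(L(\eta)),\varphi(\chi L(\eta))\bigr)$ for some $\Zp$-linear combination $\eta$ of the classes $\eta_j$.
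\end{lem}

\begin{proof}
For $h\in R$ and $c\in\Z$ put
$$
\varphi_c(h)=\varphi\bigl((1+e_1)^ch\bigr)=\sum_{t\ge0}\binom ct\varphi(e_1^th).
$$
Suppose $h\in\gamma\omega^{m-i}+\omega^{m-i+1}R$, with $\gamma\in\Zp$ and $0\le i<p$. Then only the terms $t\le i$ contribute, and
\begin{equation}\label{lead}
\varphi_c(h)=\frac{\gamma C_1^i}{i!}\,c^i+(\text{lower terms})\ \in\ \Zp[c].
\end{equation}
We shall use the fact that a polynomial in $\Zp[c]$ of degree less than $p$, with unit leading coefficient, takes a unit value at some integer.

\emph{Case 1: $q\nmid m$.} Write $m=j+s$ with $q\mid j$ and $1\le s\le q-1$. Then $j\ge q>s$, so $2j>m$, and both $j$ and $j+1$ are good. For $\eta=c\eta_1+a\eta_j+b\eta_{j+1}$ we have
$$
L(\eta)=(1+e_1)^c(1+ae_j+be_{j+1}).
$$
For fixed $c$, the pair in the lemma is thus an affine function of $(a,b)\in\Zp^2$, with coefficients in $\Zp$ and determinant
$$
\Delta(c)=\varphi_c(e_j)\,\varphi_c(\chi e_{j+1})-\varphi_c(e_{j+1})\,\varphi_c(\chi e_j).
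$$
Apply \eqref{lead} to the four factors, with $i=s$, $s-2$, $s-1$, $s-1$ respectively; the second factor is zero if $s=1$. We find that $\Delta\in\Zp[c]$ has degree $2s-2<p$ and leading coefficient
$$
\frac{C_1^{2s-2}C_jC_{j+1}}{d}\Bigl(\frac{s-1}{s!\,(s-1)!}-\frac1{(s-1)!^2}\Bigr)
=-\frac{C_1^{2s-2}C_jC_{j+1}}{d\;s!\,(s-1)!}.
$$
This is a unit. So $\Delta(c)$ is a unit for some integer $c$, and for this $c$ the affine function is onto $\Zp^2$.

\emph{Case 2: $q\mid m$.} Then $m\ge2q$. Both $j=m-q$ and $m$ are good, and $2j\ge m$. Take $\eta=c\eta_1+a\eta_j+b\eta_m$. Since $\chi e_j^2=0$ and $\chi e_m=0$,
$$
\varphi(\chi L(\eta))=\varphi_c(\chi)+a\,\varphi_c(\chi e_j).
$$
By \eqref{lead} with $i=q-1$, we can choose $c$ so that $\varphi_c(\chi e_j)$ is a unit. We then choose $a$ to give the second coordinate its prescribed value. The first coordinate is $\varphi_c((1+e_j)^a)+bC_m$, and it can be prescribed by the choice of $b$.
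\end{proof}

\section{Fibrations of spheres and Blaschke points}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{B}]
The base of an $\sph^3$-fibration of $\sph^{4n+3}$ is simply connected, and by the Gysin sequence it is a cohomology $\HP^n$. By Section 1 it satisfies (I) and (II).

Conversely, let $X$ satisfy (I) and (II). By Proposition \ref{list} we may assume $X=X_d$ with $d\equiv1\pmod 8$. Then $X$ is the $4n$-skeleton of $M=M_d$, which also satisfies (I) and (II). Propositions \ref{local} and \ref{hasse} give an integral solution. Proposition \ref{surg} turns it into a smooth fibration $\sph^3\to\sph^{4n+3}\to U$ with $U\simeq X$.

The count of homotopy types is Proposition \ref{list}. By Propositions \ref{surg} and \ref{hasse}, the class $p_1(U)\in H^4(U)\cong\Z$ takes infinitely many values within each homotopy type. By Novikov's theorem on the topological invariance of rational Pontryagin classes, infinitely many of these bases are pairwise non-homeomorphic.
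\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Browder's theorem \cite{br1}, \cite{br2}, the fiber $F$ is homotopy equivalent to $\sph^1$, $\sph^3$ or $\sph^7$. The base is simply connected, and the Gysin sequence gives $H^*(U)=\Z[x]/(x^{n+1})$ with $n\ge1$ and $|x|=2$, $4$ or $8$.

If $|x|=2$, the class $x$ defines a homotopy equivalence $U\to\CP^n$. If $|x|=8$, the mapping cone of the projection has cohomology ring $\Z[x]/(x^{n+2})$. Modulo $3$ we have $x^3=\mathcal P^4x=\mathcal P^1\mathcal P^3x=0$ there, since $H^{20}=0$. So $n=1$ and $U\simeq\sph^8$. If $|x|=4$, then $F$ is diffeomorphic to $\sph^3$ by Perelman's solution of the Poincar\'e conjecture (cf.\ \cite{mt}). Either $n=1$ and $U\simeq\sph^4$, or Corollary \ref{B} applies. The Hopf fibrations and Corollary \ref{B} realize all the spaces listed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $M$ be the given complex. Propositions \ref{local}, \ref{hasse} and \ref{surg} give a disk bundle $E$ over a closed manifold with $\partial E\cong\sph^{4m-1}$ and $E/\partial E\simeq M$. Thus $E\cup D^{4m}$ is a closed smooth manifold homotopy equivalent to $M$. By a theorem of Weinstein (cf.\ \cite[5.43 and Appendix C]{besse}), a manifold obtained by gluing a disk to a disk bundle along their boundaries has a metric which is Blaschke at the center of the disk.
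\end{proof}

\begin{rem}
Only one of the $2^{\rho(n)}$ homotopy types is the base of a principal bundle with total space a sphere. Indeed the classifying map of such a bundle has degree $\pm1$, and so gives a homotopy equivalence with $\HP^n$.
\end{rem}

\begin{rem}
Section 1 uses only that the total space has the homotopy type of a sphere. So no further homotopy types of bases appear if exotic spheres are allowed as total spaces.
\end{rem}

\appendix
\section{$L$-classes of $J$-trivial bundles over $\HP^m$}

We keep the notation of Section 4, with $p\ge5$ and $q=(p-1)/2$. Let $\ph$ denote the Chern character of the complexification, and $\ph_i$ its component in degree $4i$. Let $B_2=\frac16$, $B_4=-\frac1{30},\dots$ be the Bernoulli numbers. For every real virtual bundle $\beta$,
\begin{equation}\label{logL}
\log L(\beta)=\sum_{i\ge1}2^{2i}(2^{2i-1}-1)\,\frac{B_{2i}}{2i}\,\ph_i(\beta).
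\end{equation}
Indeed both sides are additive, and for an oriented $2$-plane bundle with Euler class $z$ this is the Taylor expansion of $\log(z/\tanh z)$.

\begin{lem}\label{eta}
Let $1\le j\le m$ with $j\equiv0$ or $1\pmod q$. There is a class $\eta_j\in\KO(\HP^m)_{(p)}$ with $J_p(\eta_j)=0$ and $L(\eta_j)\in1+C_j\omega^j+\omega^{j+1}R$, where $C_j$ is a unit of $\Zp$.
\end{lem}

\begin{proof}
Let $\theta\in KO(\HP^m)_{(p)}$ be one half of the real $4$-plane bundle underlying the Hopf bundle. Then $\ph\theta=2\cosh z$. For the Adams operations $\psi^i$ with $i\ge1$ we have $\ph(\psi^i\theta)=2\cosh iz$ and $L(\psi^i\theta)=iz/\tanh iz$. Let $g$ be a positive integer which is a primitive root modulo $p^2$, and put
$$
\eta_j=(\psi^g-1)\bigl((\theta-2)^j\bigr).
$$
The Adams conjecture, proved in \cite{quillen}, says that for a real virtual bundle $\beta$ over a finite complex, $J(\psi^g\beta-\beta)$ is killed by a power of $g$. Hence $J_p(\eta_j)=0$.

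Up to a constant, $(2\cosh z-2)^j$ is an integral combination of the series $2\cosh iz$ with $1\le i\le j$. By \eqref{logL}, $L(\eta_j)$ is therefore a product of integral powers of the classes
$$
L\bigl((\psi^g-1)\psi^i\theta\bigr)=\frac{g\tanh iz}{\tanh giz}.
$$
Apply \eqref{tanh} with $u=g$ and with $iz$ in place of $z$. Since $g$ is a unit, this class is a power series in $\tanh^2iz$ with coefficients in $\Zp$ and constant term $1$. A second application of \eqref{tanh} gives $\tanh^2 iz\in\omega R$. Thus $L(\eta_j)\in1+\omega R$.

Next, $\ph(\eta_j)=(g^{2j}-1)y^j+(\text{higher terms})$. By \eqref{logL}, the leading term of $L(\eta_j)-1$ is $C_j\omega^j$, where
$$
C_j=2^{2j}\,(2^{2j-1}-1)\,(g^{2j}-1)\,\frac{B_{2j}}{2j}.
$$
We check that this is a unit, using two classical facts about Bernoulli numbers (cf.\ \cite[Chapter 15]{ir}). Write $v_p$ for the $p$-adic valuation.

Suppose $2j\equiv0\pmod{p-1}$. The von Staudt--Clausen theorem gives $v_p(B_{2j})=-1$, so $v_p(B_{2j}/2j)=-1-v_p(j)$. By the choice of $g$ we have $v_p(g^{2j}-1)=1+v_p(j)$. Also $2^{2j-1}-1\equiv-\frac12\pmod p$. So $v_p(C_j)=0$.

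Suppose $2j\equiv2\pmod{p-1}$. As $p\ge5$, the number $2j$ is not divisible by $p-1$, and Kummer's congruence gives $B_{2j}/2j\equiv B_2/2=\frac1{12}\pmod p$. Also $2^{2j-1}-1\equiv1$ and $g^{2j}-1\equiv g^2-1\not\equiv0\pmod p$. Again $v_p(C_j)=0$.
\end{proof}

\end{document}
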